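\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathscr L}
\newcommand{\TT}{\mathscr T}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\TV}{\mathcal{TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip_a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Convex gradient flows in metric measure spaces]{On the total variation flow and convex gradient flows in arbitrary metric measure spaces}
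\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'orny and Maz\'on described the subdifferential in $L^2$ of the total variation on a metric measure space by means of vector fields and an Anzellotti pairing, assuming a doubling measure and a Poincar\'e inequality. We remove both assumptions. More generally, we characterise the subdifferential of the relaxation of a nonnegative convex Lagrangian on any complete and separable metric measure space, with no coercivity and no restriction on the rate of growth in the gradient. This gives well-posed notions of weak solution for the total variation flow, the minimal surface flow and flows with Orlicz or variable growth. The range is optimal: for an integrand $\Phi(|\nabla u|)$, the characterisation holds in every space if and only if $\Phi$ is finite-valued. In particular, it fails for $p=\infty$.
\end{abstract}

\maketitle
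\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex and lower semicontinuous functional on a Hilbert space generates a gradient flow \cite{Bre}. In this way Ambrosio, Gigli and Savar\'e \cite{AGS1,AGS2} constructed the heat flow and the $p$-heat flow on a metric measure space $(\X,d,\nu)$, and Ambrosio and Di Marino \cite{ADM} constructed the total variation flow. To read such a flow as a partial differential equation, one has to identify the subdifferential.

G\'orny and Maz\'on \cite{GM} did this using Gigli's differential structure \cite{Gig}. For the $p$-Cheeger energy with $1<p<\infty$, their result needs no assumption on the space. For $p=1$ they proved that $v\in\partial\TV(u)$ exactly when there is a vector field $X$ with
\begin{equation}\label{eq:introTV}
\|X\|_\infty\le1,\qquad -\dv X=v,\qquad (X,Du)=|Du|_\nu,
\end{equation}
provided that $\nu$ is doubling and a weak $(1,1)$-Poincar\'e inequality holds. Here $(X,Du)$ is a version of Anzellotti's pairing \cite{Anz}. Their later work on bounded domains \cite{GM2,GM3} keeps these assumptions. G\'orny \cite{Gor} extended the case $p>1$ to continuous, coercive and convex functionals on the $p$-cotangent module. In Euclidean space, more is known: see \cite{ACM,GM4} for linear growth, \cite{GLM} for variable growth, and \cite{KK} for Euler--Lagrange equations without upper growth bounds.

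The aim of this paper is to remove the assumptions on the space, and also those on the growth. Let $F$ be a convex Lagrangian, the model being $F(f)=\Phi(x,\lip f)$, where $\lip f$ is the asymptotic Lipschitz constant. Let $\F$ be the relaxation in $L^2$ of $\int F(f)\,d\nu$. Our main result, Theorem \ref{thm:main}, says that $v\in\partial\F(u)$ exactly when there is a vector field $X$ with
\begin{equation}\label{eq:intro}
-\dv X=v,\qquad (X,Du)=\mu_u+F^*(X)\,\nu\quad\text{as measures},
\end{equation}
where $\mu_u$ is the energy measure of $u$ and $F^*$ is the pointwise conjugate of $F$. The space need not be locally compact, and $F$ need not be even, coercive or of polynomial growth. To our knowledge, neither \eqref{eq:introTV} in general spaces nor a characterisation for the area functional in doubling Poincar\'e spaces was previously available.

Several ideas come from earlier work. The vector fields we use are Di Marino's derivations. For the total variation, the dual formula and the measure-valued action of $Du$ on bounded derivations go back to \cite{DM}; see also \cite{BCM}. Dual energies with power growth are studied in \cite{Sav,AILP2}. The description of a convex function of a measure by duality is classical \cite{DT}. The main additional step here is to deduce from duality that every recovery sequence is tight. This replaces local compactness and gluing constructions, and it requires no growth condition.

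The paper is organised as follows. Section \ref{sec:prelim} collects the notation and the results that we quote. In Section \ref{sec:dual} we introduce convex Lagrangians and compute the conjugate of $\F$. In Section \ref{sec:pairing} we construct the measures $(X,Du)$ and $\mu_u$ and prove a Gauss--Green formula. Section \ref{sec:flow} contains the main theorem and its consequences for the evolution equation.

Section \ref{sec:radial} treats the integrands $\Phi(x,\lip f)$. For them, \eqref{eq:intro} splits into a pointwise law and a concentration term. We also show that relaxing from functions with upper gradients gives the same functional. This confirms, at the level of integral energies, a suggestion of Eriksson-Bique \cite[Section 1.2]{EB} on Orlicz and variable exponent spaces. In Section \ref{sec:TV} we prove \eqref{eq:introTV} in every space, with the vector fields used in \cite{GM}.

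In Section \ref{sec:cases} we discuss linear and nearly linear growth. We then show that the characterisation fails, in a suitable space, for every integrand $\Phi(t)$ which takes the value $+\infty$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,d)$ is complete and separable and $\nu$ is a nonnegative Borel measure, finite on bounded sets. We write $L^r=L^r(\X,\nu)$. Unless otherwise indicated, integrals are taken over $\X$ with respect to $\nu$, and pointwise relations hold $\nu$-a.e. Narrow convergence of measures means convergence against bounded continuous functions.

\subsection{Convex functionals and complete accretivity}

Let $\F:L^2\to[0,\infty]$ be proper, convex and lower semicontinuous, with effective domain $D(\F)$ and conjugate $\F^*$. Then $\F^{**}=\F$, and
\[
\F(u)+\F^*(v)\ge\int uv,
\]
with equality if and only if $v\in\partial\F(u)$. Set
\[
\TT=\{T\in C^1(\R):\ T(0)=0,\ 0\le T'\le1\}.
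\]
By \cite{BC}, the operator $\partial\F$ is \emph{completely accretive} if
\begin{equation}\label{eq:ca}
\int T(u_1-u_2)(v_1-v_2)\ge0\qquad\text{for all }T\in\TT\text{ and }v_i\in\partial\F(u_i).
\end{equation}

\begin{theorem}[\cite{Bre,BC}]\label{thm:BK}
Suppose that $D(\F)$ is dense in $L^2$. Then so is $D(\partial\F)$, and for each $u_0\in L^2$ there is a unique $u\in C([0,\infty);L^2)\cap W^{1,2}_{loc}(0,\infty;L^2)$ with $u(0)=u_0$ and $-u'(t)\in\partial\F(u(t))$ for a.e.\ $t$. If \eqref{eq:ca} holds, any two solutions satisfy
\begin{equation}\label{eq:comp}
\|(u_1(t)-u_2(t))^+\|_r\le\|(u_1(0)-u_2(0))^+\|_r,\qquad t\ge0,\quad 1\le r\le\infty.
\end{equation}
\end{theorem}

\subsection{Lipschitz, Sobolev and BV functions}

Let $\LL$ be the algebra of Lipschitz functions with bounded support. We fix a closed set $\Gamma$ with $\nu(\Gamma)=0$, which will carry a homogeneous Dirichlet condition, and put
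\[
\LL_0=\{f\in\LL:\ f=0\text{ on }\Gamma\}.
\]
This space is dense in $L^2$. The problem on the whole space corresponds to $\Gamma=\emptyset$.

The \emph{asymptotic Lipschitz constant} is $\lip f(x)=\inf_{r>0}\operatorname{Lip}(f|_{B(x,r)})$. It is a seminorm in $f$ for each $x$. For $f,h\in\LL$, $T\in\TT$ and $\alpha,\beta\in\R$ we have
\begin{equation}\label{eq:lip}
\begin{aligned}
\lip(T(f)-\alpha f)&\le|T'(f)-\alpha|\lip f,\\
\lip(fh-\alpha h-\beta f)&\le|f-\alpha|\lip h+|h-\beta|\lip f.
\end{aligned}
\end{equation}

A Borel function $g\ge0$ is an \emph{upper gradient} of $w$ if $|w(\gamma(1))-w(\gamma(0))|\le\int_\gamma g$ for every rectifiable curve $\gamma$. For example, $\lip f$ is an upper gradient of $f\in\LL$. We denote by $W^{1,p}$ the Newtonian space, and by $|Dw|$ the minimal $p$-weak upper gradient. The norm $\||Dw|\|_p$ is the infimum of $\|g\|_p$ over all upper gradients $g$ of $w$; see \cite{BB}. The next result is \cite[Theorem 1.1]{EB} with $p=1$; for measures without full support, see \cite{AILP1}.

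\begin{theorem}\label{thm:EB}
Let $\mathfrak m$ be a Borel measure on $\X$, finite on bounded sets. Let $w\in L^1(\mathfrak m)$ be a Borel function with an upper gradient $g\in L^1(\mathfrak m)$. Then there are $f_n\in\LL$ and $\tilde g\le g$ such that $f_n\to w$ and $\lip f_n\to\tilde g$ in $L^1(\mathfrak m)$.
\end{theorem}

For $u\in L^1$ and an open set $\Omega$, the \emph{total variation} $|Du|_\nu(\Omega)$ is the infimum of $\liminf_n\int_\Omega g_n$, where $g_n$ are upper gradients of locally Lipschitz functions converging to $u$ in $L^1(\Omega)$. If $|Du|_\nu(\X)<\infty$, we write $u\in BV$, and then $|Du|_\nu$ extends to a Borel measure. See \cite{Mir,ADM}, and \cite{APS} for the equivalence of the usual variants of this definition.

\subsection{Vector fields}

\begin{definition}
A \emph{vector field} $X$ is a linear map $\LL\to L^1$, written $f\mapsto df(X)$, for which there is a nonnegative $G\in L^1+L^\infty$ such that
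\[
|df(X)|\le G\lip f\qquad\text{for all }f\in\LL.
\]
The least such $G$ is denoted by $|X|$. We say that $X$ has \emph{divergence} $\dv X\in L^2$ if $\int df(X)=-\int f\dv X$ for all $f\in\LL_0$.
\end{definition}

Apply $X$ to the functions in \eqref{eq:lip} with rational $\alpha,\beta$. Outside a single null set we may then let $\alpha,\beta$ tend to any real values. This gives
\[
dT(f)(X)=T'(f)\,df(X),\qquad d(fh)(X)=f\,dh(X)+h\,df(X).
\]
In particular, if $\dv X\in L^2$, then
\begin{equation}\label{eq:ibp}
\int\varphi\,dw(X)=-\int w\,\big(d\varphi(X)+\varphi\dv X\big)\qquad\text{for }w\in\LL_0,\ \varphi\in\LL.
\end{equation}

In Section \ref{sec:TV} we also use the structure from \cite{Gig,BCM}. The cotangent module $L^1(T^*\X)$ comes with a linear differential $d:W^{1,1}\to L^1(T^*\X)$ satisfying $|df|_*=|Df|$. Its module dual $L^\infty(T\X)$ is isometric, by integration, to its Banach dual \cite[Proposition 1.2.13]{Gig}. As in \cite{GM}, let $\D^{\infty,2}(\X)$ be the set of $X\in L^\infty(T\X)$ for which there is $\dv X\in L^2$ with
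\[
\int df(X)=-\int f\dv X\qquad\text{for all }f\in W^{1,1}\cap L^2.
\]
Since $|Df|\le\lip f$, the restriction of such an $X$ to $\LL$ is a vector field in our sense. It has the same divergence and satisfies $|X|\le\|X\|_\infty$.

\section{Convex Lagrangians and duality}\label{sec:dual}

\begin{definition}\label{def:lag}
A \emph{convex Lagrangian} assigns to each $f\in\LL$ a measurable function $F(f)\ge0$, with $F(0)=0$, so that the following conditions hold.
\begin{itemize}
\item[(F1)] $F(\alpha f+(1-\alpha)h)\le\alpha F(f)+(1-\alpha)F(h)$ for $f,h\in\LL$ and $\alpha\in[0,1]$.
\item[(F2)] There are functions $\Psi_1,\Psi_2,\dots\ge0$, integrable on bounded sets and with $\Psi_1\in L^1+L^\infty$, such that $F(f)\le\Psi_m$ on $\{\lip f\le m\}$ for all $f$ and $m$.
\end{itemize}
\end{definition}

Nothing is assumed about the growth of $\Psi_m$ in $m$. For instance, $F(f)=\Phi(\lip f)$ is a convex Lagrangian for every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. So is $F(f)=\Phi(|Df|)$. On $\R^N$ with Lebesgue measure, one may take any nonnegative convex function of $\nabla f$ vanishing at the origin.

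\begin{lemma}\label{lem:chain}
Let $f,h\in\LL$ and $T\in\TT$. Then $F(f)\in L^1$ and
\begin{equation}\label{eq:chain}
F\big(h+T(f-h)\big)\le T'(f-h)F(f)+\big(1-T'(f-h)\big)F(h).
\end{equation}
In particular, $F(T(f))\le T'(f)F(f)\le F(f)$.
\end{lemma}

\begin{proof}
Suppose that $f$ and $h$ are $m$-Lipschitz. For rational $\eps\in(0,1]$, write
\[
f=(1-\eps)h+\eps\big(h+(f-h)/\eps\big).
\]
By (F1) and (F2), we have $F(f)\le F(h)+\eps\Psi_{m+1}$ on $\{\lip(f-h)\le\eps\}$. For $\eps>1$ this inequality follows directly from (F2). By symmetry,
\begin{equation}\label{eq:Flip}
|F(f)-F(h)|\le\Psi_{m+1}\lip(f-h).
\end{equation}
Taking $h=0$ shows that $F(f)\in L^1$.

Next, apply \eqref{eq:Flip}, with a larger $m$, to $h+T(f-h)$ and $h+\alpha(f-h)$, where $\alpha\in[0,1]$ is rational. By \eqref{eq:lip} and (F1),
\[
F\big(h+T(f-h)\big)\le\alpha F(f)+(1-\alpha)F(h)+\Psi_{m+1}\,|T'(f-h)-\alpha|\lip(f-h).
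\]
At almost every point, let $\alpha\to T'(f-h)$.
\end{proof}

The \emph{relaxed functional} $\F:L^2\to[0,\infty]$ is
\begin{equation}\label{eq:relax}
\F(u)=\inf\Big\{\liminf_{n\to\infty}\int F(u_n):\ u_n\in\LL_0,\ u_n\to u\text{ in }L^2\Big\}.
\end{equation}
It is convex and lower semicontinuous, and its domain contains $\LL_0$. Every $u\in D(\F)$ has a \emph{recovery sequence}, that is, $u_n\in\LL_0$ with $u_n\to u$ in $L^2$ and $\int F(u_n)\to\F(u)$. For a vector field $X$ we put
\[
F^*(X)=\esssup_{f\in\LL}\big(df(X)-F(f)\big)\ge0,
\]
and we let $\D_F$ be the set of vector fields with $\dv X\in L^2$ and $F^*(X)\in L^1$.

\begin{theorem}\label{thm:dual}
For all $u,v\in L^2$, with the convention $\min\emptyset=+\infty$,
\begin{align}
\F^*(v)&=\min\Big\{\int F^*(X):\ X\in\D_F,\ -\dv X=v\Big\},\label{eq:dual1}\\
\F(u)&=\sup_{X\in\D_F}\Big\{-\int u\dv X-\int F^*(X)\Big\}.\label{eq:dual2}
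\end{align}
\end{theorem}

\begin{proof}
Since $\F^{**}=\F$, it is enough to prove \eqref{eq:dual1}. By \eqref{eq:relax},
\[
c:=\F^*(v)=\sup_{f\in\LL_0}\int\big(vf-F(f)\big).
\]
If $X\in\D_F$ and $-\dv X=v$, then $\int vf=\int df(X)$ for $f\in\LL_0$, so $c\le\int F^*(X)$. It remains to construct an optimal $X$ when $c<\infty$.

Let $\mathscr S$ be the vector space of maps $\omega:\X\to\LL$ of the form $\omega=\sum_i\chi_{A_i}f_i$, where $(A_i)$ is a finite Borel partition and $f_i\in\LL$. The function
\[
E(\omega)=\sum_i\int_{A_i}F(f_i)
\]
is finite and convex on $\mathscr S$. On the subspace of constant maps with values in $\LL_0$, the linear functional $f\mapsto\int vf$ is dominated by $E+c$. By the Hahn--Banach theorem for convex majorants, it extends to a linear functional $\Lambda\le E+c$ on $\mathscr S$.

Fix $f\in\LL$. The set function $A\mapsto\Lambda(\chi_Af)$ is finitely additive, and for every $t>0$
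\[
|\Lambda(\chi_Af)|\le\frac ct+\frac1t\int_A\big(F(tf)+F(-tf)\big).
\]
Since $F(\pm tf)\in L^1$ and $t$ is arbitrary, this set function vanishes on null sets and tends to zero along any sequence $A_n\downarrow\emptyset$. Hence it is a finite signed measure with a density, which we call $df(X)\in L^1$. The map $f\mapsto df(X)$ is linear, and $\int df(X)=\int vf$ for $f\in\LL_0$.

Given $f_1=0,f_2,\dots,f_k\in\LL$, partition $\X$ according to the first index at which $df_i(X)-F(f_i)$ is largest. For the corresponding $\omega$ we get
\[
\int\max_i\big(df_i(X)-F(f_i)\big)=\Lambda(\omega)-E(\omega)\le c.
\]
An essential supremum is attained on a countable subfamily. So, by monotone convergence, $H=\esssup_f(df(X)-F(f))$ satisfies $\int H\le c$.

Finally, for rational $t>0$, condition (F2) gives $t|df(X)|\le H+\Psi_1$ on $\{\lip f\le1/t\}$. Therefore $|df(X)|\le(H+\Psi_1)\lip f$. Thus $X$ is a vector field with $-\dv X=v$ and $\int F^*(X)=\int H\le c$.
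\end{proof}

\section{Anzellotti pairings for convex Lagrangians}\label{sec:pairing}

For a vector field $X$ with $\dv X\in L^2$ and for $w\in L^2\cap L^\infty$, formula \eqref{eq:ibp} suggests setting
\begin{equation}\label{eq:pair}
\langle(X,Dw),\varphi\rangle=-\int w\,\big(d\varphi(X)+\varphi\dv X\big),\qquad\varphi\in\LL.
\end{equation}
If $u_n\in\LL_0$ converge to $u$ in $L^2$ and $T\in\TT$ is bounded, then \eqref{eq:ibp} and dominated convergence give
\begin{equation}\label{eq:conv}
\int\varphi\,dT(u_n)(X)\longrightarrow\langle(X,DT(u)),\varphi\rangle.
\end{equation}
For $u\in D(\F)$ and $X\in\D_F$, the product $u|X|$ need not be locally integrable. We therefore define the pairing through truncations.

\subsection{A compactness result}

For $k\ge2$, define $T_k,R_k,S_k\in\TT$ by
\[
T_k'(s)=\min\{1,(k+1-|s|)^+\},\qquad R_k'(s)=\min\{1,(2-k|s|)^+\},\qquad S_k=T_k-R_k.
\]
These functions are bounded, $|R_k|\le2/k$, and $S_k=0$ on $[-1/k,1/k]$. For $u\in L^2$, both $T_k(u)$ and $S_k(u)$ tend to $u$ in $L^2$. Moreover, $S_k(u)$ vanishes outside a set of finite measure, so $S_k(u)|X|\in L^1$ for every vector field $X$.

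Fix a dense sequence $(x_i)$ in $\X$. Given $\delta>0$, put
\[
\zeta_j=\min\big\{1,\big(2-\delta^{-1}\operatorname{dist}(\cdot,\{x_1,\dots,x_j\})\big)^+\big\}\in\LL.
\]
Then $\zeta_j\uparrow1$ and $\lip\zeta_j\le1/\delta$. Each point has a neighbourhood on which $\zeta_j=1$ for large $j$, so $\lip\zeta_j\to0$ pointwise. By dominated convergence,
\begin{equation}\label{eq:cut}
\lim_{j\to\infty}\int S_k(u)\,d\zeta_j(X)=0,\qquad
\lim_{j\to\infty}\langle(X,DS_k(u)),\zeta_j\rangle=-\int S_k(u)\dv X.
\end{equation}

If $h_n\ge0$ is bounded in $L^1$, then the sequence $h_n\nu$ is tight as soon as
\begin{equation}\label{eq:tight}
\lim_{j\to\infty}\limsup_{n\to\infty}\int(1-\zeta_j)h_n=0\qquad\text{for every }\delta>0.
\end{equation}
Indeed, increasing $j$ takes care of any finite set of indices $n$. So, up to an arbitrarily small mass, all the measures are carried by one finite union of closed balls of radius $2\delta$. Intersecting such unions for $\delta=1,\frac12,\frac13,\dots$, with summable errors, gives a closed and totally bounded set, which is compact.

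\begin{lemma}\label{lem:tight}
Let $(u_n)$ be a recovery sequence for $u\in D(\F)$, and let $X\in\D_F$. Then:
\begin{itemize}
\item[(a)] the sequence $F(u_n)\nu$ is tight;
\item[(b)] $\eps_k:=\limsup_n\|du_n(X)-dT_k(u_n)(X)\|_1$ tends to $0$ as $k\to\infty$;
\item[(c)] the sequence $|du_n(X)|\nu$ is bounded and tight.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\delta,\eps>0$. By \eqref{eq:dual2} and \eqref{eq:cut}, we can choose $Y\in\D_F$, then $k$, and then $j$, so that
\[
\langle(Y,DS_k(u)),\zeta_j\rangle-\int F^*(Y)>\F(u)-\eps.
\]
By Lemma \ref{lem:chain},
\[
F(u_n)\ge F(S_k(u_n))\ge dS_k(u_n)(Y)-F^*(Y).
\]
Multiplying by $\zeta_j$ and using \eqref{eq:conv}, we obtain $\liminf_n\int\zeta_jF(u_n)>\F(u)-\eps$. Since $\int F(u_n)\to\F(u)$, condition \eqref{eq:tight} follows.

(b) Put $P_n=F(u_n)+F^*(X)$, so that $du_n(X)\le P_n$. Let $T\in\TT$ and $\zeta\in\LL$ with $0\le\zeta\le1$. The function $a=dT(u_n)(X)$ satisfies $|a|=2a^+-a\le2T'(u_n)P_n-a$. Multiply by $1-\zeta$ and integrate. Using the definition of the divergence and \eqref{eq:ibp}, we get
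\begin{equation}\label{eq:key}
\begin{aligned}
\int(1-\zeta)\,|dT(u_n)(X)|\le{}&2\int(1-\zeta)T'(u_n)P_n\\
&+\int(1-\zeta)T(u_n)\dv X-\int T(u_n)\,d\zeta(X).
\end{aligned}
\end{equation}
Take $\zeta=0$ and $T=\mathrm{id}-T_k$. By Lemma \ref{lem:chain}, $(1-T_k'(u_n))F(u_n)\le F(u_n)-F(T_k(u_n))$. Hence
\[
\eps_k\le2\big(\F(u)-\F(T_k(u))\big)+2\int(1-T_k'(u))F^*(X)+\int(u-T_k(u))\dv X.
\]
The first term has nonpositive upper limit by lower semicontinuity, and the other two tend to zero.

(c) Boundedness is \eqref{eq:key} with $\zeta=0$ and $T=\mathrm{id}$. Fix $\delta>0$ and put $\eta_i=\limsup_n\int(1-\zeta_i)P_n$. By the proof of (a), $\eta_i\to0$. Let $j\ge i$, so that $1-\zeta_j\le1-\zeta_i$. Write
\[
u_n=(u_n-T_k(u_n))+S_k(u_n)+R_k(u_n),
\]
and apply \eqref{eq:key} to the pairs $(S_k,\zeta_j)$ and $(R_k,\zeta_i)$. This gives
\begin{align*}
\limsup_{n}\int(1-\zeta_j)|du_n(X)|\le\eps_k
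&+2\eta_j+\int(1-\zeta_j)S_k(u)\dv X-\int S_k(u)\,d\zeta_j(X)\\
&+2\eta_i+\int(1-\zeta_i)R_k(u)\dv X-\int R_k(u)\,d\zeta_i(X).
\end{align*}
First let $j\to\infty$, using \eqref{eq:cut}. Then let $k\to\infty$, using (b) and the fact that $R_k(u)\to0$ in $L^2\cap L^\infty$. Finally let $i\to\infty$. We obtain \eqref{eq:tight}.
\end{proof}

\subsection{The pairing and the energy measure}

\begin{theorem}\label{thm:pair}
Let $u\in D(\F)$ and $X\in\D_F$. There is a unique finite signed Borel measure $(X,Du)$ such that
\begin{equation}\label{eq:defpair}
\int\varphi\,d(X,Du)=\lim_{k\to\infty}\langle(X,DT_k(u)),\varphi\rangle\qquad\text{for all }\varphi\in\LL.
\end{equation}
For every recovery sequence, $du_n(X)\nu\to(X,Du)$ narrowly. The Gauss--Green formula holds:
\begin{equation}\label{eq:GG}
\int u\dv X+(X,Du)(\X)=0.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tight}(c) and Prokhorov's theorem, every subsequence of $du_n(X)\nu$ has a narrowly convergent subsequence. Let $\sigma$ be any limit. By \eqref{eq:conv},
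\[
\Big|\int\varphi\,d\sigma-\langle(X,DT_k(u)),\varphi\rangle\Big|\le\|\varphi\|_\infty\,\eps_k.
\]
So $\sigma$ satisfies \eqref{eq:defpair}, by Lemma \ref{lem:tight}(b). A finite measure is determined by its action on $\LL$, so the whole sequence converges. Passing to the limit in $\int du_n(X)=-\int u_n\dv X$ gives \eqref{eq:GG}.
\end{proof}

Formula \eqref{eq:defpair} does not involve $F$. If $u|X|$ is integrable on bounded sets, for instance if $X$ is bounded, it reduces to \eqref{eq:pair} with $w=u$. This is the definition used in \cite{GM}, with bounded supports in place of compact ones.

\begin{theorem}\label{thm:energy}
For each $u\in D(\F)$ there is a Borel measure $\mu_u\ge0$ of mass $\F(u)$ such that $F(u_n)\nu\to\mu_u$ narrowly for every recovery sequence. For every $X\in\D_F$,
\begin{equation}\label{eq:rho}
\rho_X:=\mu_u+F^*(X)\nu-(X,Du)\ge0,
\end{equation}
and $\inf_X\rho_X(\X)=0$. In particular, $\mu_u$ is the least upper bound of the measures $(X,Du)-F^*(X)\nu$, where $X\in\D_F$.
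\end{theorem}

\begin{proof}
By Lemma \ref{lem:tight}(a), every subsequence of $F(u_n)\nu$ has a narrowly convergent subsequence. Let $\mu$ be any limit. It has mass $\F(u)$. Define $\rho_X$ as in \eqref{eq:rho}, with $\mu$ in place of $\mu_u$. Since $F(u_n)+F^*(X)-du_n(X)\ge0$, Theorem \ref{thm:pair} gives $\rho_X\ge0$ and
\begin{equation}\label{eq:mass}
\rho_X(\X)=\F(u)+\int F^*(X)+\int u\dv X.
\end{equation}
By \eqref{eq:dual2}, the infimum of these masses is zero. Any upper bound $\mu'$ of the family satisfies $\mu'\ge\mu-\rho_X$ for all $X$, and hence $\mu'\ge\mu$. So $\mu$ is the least upper bound, and it depends neither on the recovery sequence nor on the subsequence.
\end{proof}

\section{The evolution equation}\label{sec:flow}

We can now study the Cauchy problem
\begin{equation}\label{eq:cauchy}
u'(t)+\partial\F(u(t))\ni0,\qquad u(0)=u_0.
\end{equation}

\begin{definition}
We write $(u,v)\in\A_F$ if $u\in D(\F)$, $v\in L^2$, and some $X\in\D_F$ satisfies $-\dv X=v$ and
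\begin{equation}\label{eq:law}
(X,Du)=\mu_u+F^*(X)\,\nu\qquad\text{as measures}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
For every convex Lagrangian $F$ we have $\partial\F=\A_F$. This operator is densely defined and completely accretive. If $v\in\partial\F(u)$, then every minimiser $X$ in \eqref{eq:dual1} satisfies \eqref{eq:law}.
\end{theorem}

\begin{proof}
Let $u\in D(\F)$ and $X\in\D_F$, and set $v=-\dv X$. By \eqref{eq:mass},
\[
\rho_X(\X)=\Big[\F(u)+\F^*(v)-\int uv\Big]+\Big[\int F^*(X)-\F^*(v)\Big].
\]
Both brackets are nonnegative, and $\rho_X\ge0$. Thus \eqref{eq:law} holds if and only if $v\in\partial\F(u)$ and $X$ is a minimiser in \eqref{eq:dual1}. If $v\in\partial\F(u)$, then $\F^*(v)<\infty$, so a minimiser exists by Theorem \ref{thm:dual}. This proves that $\partial\F=\A_F$, as well as the last assertion. The domain is dense by Theorem \ref{thm:BK}, because $\LL_0\subset D(\F)$.

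For complete accretivity, let $T\in\TT$. Adding \eqref{eq:chain} for $T$ and for $\mathrm{id}-T$ gives
\[
F\big(h+T(f-h)\big)+F\big(f-T(f-h)\big)\le F(f)+F(h).
\]
Let $v_i\in\partial\F(u_i)$ and put $w=T(u_1-u_2)$. Applying the last inequality to recovery sequences for $u_1$ and $u_2$, we obtain
\[
0\ge\F(u_1-w)-\F(u_1)+\F(u_2+w)-\F(u_2)\ge-\int w\,(v_1-v_2).
\]
This is \eqref{eq:ca}.
\end{proof}

\begin{definition}
A function $u\in C([0,\infty);L^2)\cap W^{1,2}_{loc}(0,\infty;L^2)$ with $u(0)=u_0$ is a \emph{weak solution} of \eqref{eq:cauchy} if, for a.e.\ $t>0$, we have $u(t)\in D(\F)$ and there is $X(t)\in\D_F$ with
\[
u'(t)=\dv X(t),\qquad (X(t),Du(t))=\mu_{u(t)}+F^*(X(t))\,\nu.
\]
\end{definition}

Theorems \ref{thm:BK} and \ref{thm:main} together give the following result.

\begin{theorem}\label{thm:exist}
Problem \eqref{eq:cauchy} has exactly one weak solution for each $u_0\in L^2$. Weak solutions satisfy the comparison principle \eqref{eq:comp}.
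\end{theorem}

\begin{remark}
Let $\Omega\subset\X$ be any open set and let $\Gamma\subset\partial\Omega$ be closed. The results above apply to $(\overline\Omega,d,\nu|_\Omega)$. They describe the flow with a homogeneous Dirichlet condition on $\Gamma$ and the natural condition on the rest of the boundary. No regularity of $\partial\Omega$ is needed: any boundary terms are the parts of $\mu_u$ and $(X,Du)$ carried by $\partial\Omega$. $\blacksquare$
\end{remark}

\section{Integrands depending on the slope}\label{sec:radial}

From now on $\Gamma=\emptyset$. Let $\Phi:\X\times[0,\infty)\to[0,\infty)$ be a Borel function. We assume that each $\Phi(x,\cdot)$ is convex, vanishes at $0$ and is not identically zero. We also assume that each $\Phi(\cdot,t)$ is integrable on bounded sets and that $\Phi(\cdot,1)\in L^1+L^\infty$. We set $\Phi(x,\infty)=\infty$ and usually omit the variable $x$.

Then $F(f)=\Phi(\lip f)$ is a convex Lagrangian. With $\Phi^*(s)=\sup_{t\ge0}(st-\Phi(t))$, we have
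\begin{equation}\label{eq:conj}
F^*(X)=\Phi^*(|X|).
\end{equation}
The inequality $\le$ is immediate. Conversely, testing with the rational multiples of $f$ gives $F^*(X)\ge\Phi^*(|df(X)|/\lip f)$, where $0/0=0$. The essential supremum of these quotients is $|X|$. Since $\Phi^*$ is nondecreasing and left-continuous, \eqref{eq:conj} follows.

\subsection{Upper gradients}

\begin{theorem}\label{thm:ug}
If a Borel function $u\in L^2$ has an upper gradient $g$, then $\F(u)\le\int\Phi(g)$. Consequently, $\F$ is also the lower semicontinuous envelope in $L^2$ of
\[
u\mapsto\inf\Big\{\int\Phi(g):\ g\text{ is an upper gradient of a representative of }u\Big\}.
\]
\end{theorem}

\begin{proof}
We may assume that $\Phi(g)\in L^1$, so that $g<\infty$ a.e. Fix $X\in\D_F$. By Young's inequality, $g|X|\in L^1$. Choose $h\in L^1$ with $h>0$ a.e.\ and $gh\in L^1$, and set $\mathfrak m=(|X|+h)\nu$.

The bounded function $w=S_k(u)$ belongs to $L^1(\mathfrak m)$ and has the upper gradient $g\in L^1(\mathfrak m)$. Take $f_n$ from Theorem \ref{thm:EB} and truncate them at $\pm\sup|w|$, which does not increase $\lip f_n$. After passing to a subsequence, $f_n\to w$ boundedly and $\nu$-a.e., and $\limsup_n\int|X|\lip f_n\le\int g|X|$. By \eqref{eq:ibp},
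\[
\langle(X,DS_k(u)),\zeta_j\rangle=\lim_n\int\zeta_j\,df_n(X)\le\int g|X|.
\]
Let $j\to\infty$, using \eqref{eq:cut}, and then let $k\to\infty$. We obtain
\[
-\int u\dv X\le\int g|X|\le\int\Phi(g)+\int F^*(X).
\]
Now \eqref{eq:dual2} gives the first assertion. The second follows because $\lip f$ is an upper gradient of $f\in\LL$.
\end{proof}

\subsection{The pointwise law}

\begin{definition}
A function $g$ is a \emph{$\Phi$-gradient} of $u\in D(\F)$ if there are a recovery sequence $(u_n)$ and functions $g_n\ge\lip u_n$ such that $g_n\to g$ a.e.\ and $\int\Phi(g_n)\to\F(u)$. Its \emph{concentration measure} is $\lambda=\mu_u-\Phi(g)\nu$.
\end{definition}

\begin{theorem}\label{thm:pointwise}
Every $u\in D(\F)$ has a $\Phi$-gradient. For any such $g$, we have $\lambda\ge0$ and the following statements hold.
\begin{itemize}
\item[(a)] $v\in\partial\F(u)$ if and only if some $X\in\D_F$ satisfies
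\[
-\dv X=v,\qquad |X|\in\partial\Phi(g)\ \text{ a.e.},\qquad (X,Du)=g|X|\,\nu+\lambda.
\]
\item[(b)] If $\Phi(x,\cdot)$ is strictly convex for a.e.\ $x$, then $g$ is unique.
\item[(c)] If $\Phi^*(x,2s)\le C\,\Phi^*(x,s)$ for all $x$ and $s$, then $\lambda=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(w_n)$ be a recovery sequence. By \cite[Lemma A1.1]{DS}, every sequence of nonnegative measurable functions has convex combinations of its tails which converge a.e.\ in $[0,\infty]$. Let $g_n\to g$ be such combinations of the functions $\lip w_n$, and let $u_n$ be the same combinations of the $w_n$. Then $\lip u_n\le g_n$, and convexity gives
\[
\F(u)\le\liminf_n\int F(u_n)\le\limsup_n\int\Phi(g_n)\le\F(u).
\]
So $g$ is a $\Phi$-gradient.

For any $\Phi$-gradient, $\Phi(g_n)-F(u_n)\to0$ in $L^1$. Hence $\Phi(g_n)\nu\to\mu_u$ narrowly, and Fatou's lemma gives $\Phi(g)\nu\le\mu_u$. In particular, $g<\infty$ a.e.

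(a) The inclusion $|X|\in\partial\Phi(g)$ means that $\Phi(g)+\Phi^*(|X|)=g|X|$. When it holds, the identity for $(X,Du)$ is the same as \eqref{eq:law}. So it suffices to show that \eqref{eq:law} implies the inclusion. We have
\[
0\le\Phi(g_n)+\Phi^*(|X|)-g_n|X|\le\Phi(g_n)+F^*(X)-du_n(X).
\]
The integral of the right-hand side tends to $\rho_X(\X)=0$, and Fatou's lemma applies.

(b) Let $\tilde g$ be another $\Phi$-gradient, with sequences $\tilde u_n$ and $\tilde g_n$. Since $(u_n+\tilde u_n)/2\to u$, the integrals of the nonnegative functions
\[
\tfrac12\Phi(g_n)+\tfrac12\Phi(\tilde g_n)-\Phi\big(\tfrac12(g_n+\tilde g_n)\big)
\]
tend to zero. Fatou's lemma and strict convexity give $g=\tilde g$.

(c) Let $X\in\D_F$ and $\tau\ge1$. Then $G=\tau^{-1}\Phi^*(\tau|X|)\in L^1$, and by Young's inequality
\[
g_n|X|\le\min\{g_n|X|,G\}+\tau^{-1}\Phi(g_n).
\]
Dominated convergence gives $-\int u\dv X=\lim_n\int du_n(X)\le\int g|X|+\F(u)/\tau$. Letting $\tau\to\infty$ and using \eqref{eq:dual2}, we get $\F(u)\le\int\Phi(g)$. Hence $\lambda=0$.
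\end{proof}

\begin{remark}
Let $\Phi(t)=t^p/p$ with $1<p<\infty$, let $q$ be the conjugate exponent, and let $u\in W^{1,p}\cap L^2$. By (c), $g_n\to g$ in $L^p$, so $|Du|\le g$ by Fuglede's lemma \cite{BB}. Theorem \ref{thm:ug} then forces $g=|Du|$. The conditions in (a) become $|X|^q=|Du|^p$ and $(X,Du)=|Du|^p\nu$, which is the law found in \cite[Theorem 3.2]{GM}. $\blacksquare$
\end{remark}

\section{The total variation flow}\label{sec:TV}

Let $\Phi(t)=t$, and denote the relaxed functional by $\TV$. By \eqref{eq:conj}, $\D_F$ consists of the vector fields with $|X|\le1$ and $\dv X\in L^2$, and $F^*(X)=0$ for these fields.

\begin{proposition}\label{prop:BV}
If $u\in L^1\cap L^2$, then $\TV(u)=|Du|_\nu(\X)$. When this number is finite, $\mu_u=|Du|_\nu$.
\end{proposition}

\begin{proof}
Suppose that locally Lipschitz functions $u_n$, with upper gradients $g_n$, converge to $u$ in $L^1$. Then $T_k(u_n)\to T_k(u)$ in $L^2$, and $g_n$ is an upper gradient of $T_k(u_n)$. By Theorem \ref{thm:ug}, $\TV(T_k(u))\le\liminf_n\int g_n$. Letting $k\to\infty$ gives $\TV(u)\le|Du|_\nu(\X)$.

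Conversely, let $\TV(u)<\infty$ and let $(u_n)$ be a recovery sequence. For fixed $k$, the functions $S_k(u_n)$ vanish outside sets of uniformly bounded measure, so they converge to $S_k(u)$ in $L^1\cap L^2$. Also, $S_k(u)\to u$ in $L^1\cap L^2$, and $\lip S_k(u_n)\le\lip u_n$. A diagonal argument gives a recovery sequence $(w_n)$ which converges to $u$ in $L^1$ as well. Hence
\[
|Du|_\nu(\Omega)\le\liminf_n\int_\Omega\lip w_n\qquad\text{for every open }\Omega.
\]
Taking $\Omega=\X$ gives $|Du|_\nu(\X)=\TV(u)$. By the portmanteau theorem, $(\lip w_n)\nu\to|Du|_\nu$ narrowly, so $\mu_u=|Du|_\nu$.
\end{proof}

Thus $\TV$ is the lower semicontinuous envelope of the functional in \cite{GM}, whose domain is $BV\cap L^2$. The two functionals, and therefore their subdifferentials, agree at every point of $BV\cap L^2$. If $\nu(\X)<\infty$, they coincide. Otherwise the envelope is needed: on $\R^2$, the function $(1+|x|)^{-3/2}$ lies in $D(\TV)\setminus L^1$.

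We write $|Du|_\nu=\mu_u$ for every $u\in D(\TV)$. Applying \eqref{eq:rho} to $\pm X/\|X\|_\infty$ shows that
\begin{equation}\label{eq:bound}
|(X,Du)|\le\|X\|_\infty|Du|_\nu
\end{equation}
for every bounded vector field with divergence in $L^2$.

\begin{definition}
We write $(u,v)\in\A_1$ if $u\in D(\TV)$, $v\in L^2$, and some $X\in\D^{\infty,2}(\X)$ satisfies \eqref{eq:introTV}.
\end{definition}

\begin{theorem}\label{thm:TV}
Let $(\X,d)$ be complete and separable, and let $\nu$ be finite on bounded sets. Then $\partial\TV=\A_1$, and this operator is densely defined and completely accretive. In particular, Theorem \ref{thm:exist} holds for the total variation flow with $X(t)\in\D^{\infty,2}(\X)$ and $\|X(t)\|_\infty\le1$.
\end{theorem}

\begin{proof}
Restricting $X$ to $\LL$ shows that $\A_1\subset\A_F=\partial\TV$.

Conversely, let $v\in\partial\TV(u)$. Then $\TV^*(v)$ is finite, so it is zero by \eqref{eq:dual1}. Together with Theorem \ref{thm:ug}, this gives
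\[
\int vf\le\TV(f)\le\int|df|_*\qquad\text{for all }f\in W^{1,1}\cap L^2.
\]
So $df\mapsto\int vf$ is a well-defined linear functional of norm at most one on a subspace of $L^1(T^*\X)$. By the Hahn--Banach theorem, it is represented by some $X\in L^\infty(T\X)$ with $\|X\|_\infty\le1$. By construction, $X\in\D^{\infty,2}(\X)$ and $-\dv X=v$.

The restriction of $X$ to $\LL$ is a minimiser in \eqref{eq:dual1}. By the last assertion of Theorem \ref{thm:main}, $(X,Du)=|Du|_\nu$. The remaining claims follow from Theorems \ref{thm:main} and \ref{thm:exist}.
\end{proof}

\begin{remark}
In \cite{GM}, complete accretivity is derived from Theorem 4.6(2) of that paper. It states that, for a.e.\ $t$, the densities of $(X,Du)$ and $(X,D\chi_{\{u>t\}})$ with respect to the corresponding total variations agree. We have avoided this identity because it can fail even under the doubling and Poincar\'e assumptions.

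Glue three unit segments $e_0,e_1,e_2$ at a common endpoint $o$, take the length measure, and let $s$ be the distance from $o$. Let $u=i$ on $e_i$. Let $X$ equal $-(1-s)\partial_s$ on $e_0$, $(1-s)\partial_s$ on $e_1$, and $0$ on $e_2$. Then $\dv X=\chi_{e_0}-\chi_{e_1}$. For $0<t<2$ we have $|D\chi_{\{u>t\}}|_\nu=\delta_o$. However, $(X,D\chi_{\{u>t\}})$ equals $\delta_o$ for $0<t<1$ and $0$ for $1<t<2$. $\blacksquare$
\end{remark}

\section{Particular cases and optimality}\label{sec:cases}

\subsection{Linear growth}

Suppose that $\Phi$ does not depend on $x$ and that $L=\lim_{t\to\infty}\Phi(t)/t$ is finite. The choice $\Phi(t)=\sqrt{1+t^2}-1$ gives the minimal surface flow. In doubling Poincar\'e spaces, Hakkarainen, Kinnunen, Lahti and Lehtel\"a \cite{HKLL} identified the singular part of the energy. They bounded the absolutely continuous part from both sides and showed that the Euclidean formula for it can fail. Theorem \ref{thm:energy} gives an exact formula in every space. Below, the superscripts $a$ and $s$ denote the density and the singular part with respect to $\nu$.

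\begin{corollary}
For $u\in D(\TV)$,
\[
\F(u)=\int\esssup_{X\in\D_F}\big((X,Du)^a-\Phi^*(|X|)\big)+L\,|Du|_\nu^s(\X).
\]
Every $X\in\D_F$ satisfying \eqref{eq:law} has $|X|\le L$ and $(X,Du)^s=L|Du|_\nu^s$.
\end{corollary}

\begin{proof}
Since $\Phi(t)\le Lt$, we have $u\in D(\F)$. By Theorem \ref{thm:energy}, $\mu_u^a$ is the essential supremum above. So it suffices to prove that $\mu_u^s=L|Du|_\nu^s$. Every $X\in\D_F$ satisfies $|X|\le L$, so \eqref{eq:bound} and Theorem \ref{thm:energy} give $\mu_u\le L|Du|_\nu$.

Conversely, let $0<l<L$, and let $Y$ be a vector field with $|Y|\le1$ and $\dv Y\in L^2$. A recovery sequence for $\F$ satisfies $l\,du_n(Y)\le F(u_n)+\Phi^*(l)$. Test with a nonnegative $\varphi\in\LL$ and pass to the limit, using \eqref{eq:ibp}. This gives $l(Y,Du)\le\mu_u+\Phi^*(l)\nu$. Taking the least upper bound over $Y$ yields $l|Du|_\nu\le\mu_u+\Phi^*(l)\nu$. Now take singular parts and let $l\uparrow L$.
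\end{proof}

\subsection{Nearly linear growth}

The concentration measure can be nonzero even when $\Phi$ is superlinear. Take
\[
\X=[-\tfrac12,\tfrac12],\qquad d\nu=\frac{dx}{\log(1/|x|)},\qquad\Phi(t)=t\log(1+t),\qquad u=\chi_{(0,1/2]}.
\]
The functions $u_n=\min\{1,nx^+\}$ have energy at most $\log(1+n)/\log n$, so $\F(u)\le1$.

For $\theta\in(0,1)$ and small $r>0$, let $\psi=\theta(1-|x|/r)^+$ and $X=\psi\log(1/|x|)\,\partial_x$. Then $\dv X=\psi'\log(1/|x|)\in L^2$ and $-\int u\dv X=\theta$. Since $\Phi^*(s)\le e^s$ and $\Phi^*(0)=0$,
\[
\int\Phi^*(|X|)\le\int_{-r}^r|x|^{-\theta}\,d\nu\longrightarrow0\qquad\text{as }r\to0.
\]
By \eqref{eq:dual2}, $\F(u)=1$. Hence $(u_n)$ is a recovery sequence and $\mu_u=\delta_0$.

\subsection{Integrands which are not finite}

Formula \eqref{eq:relax} also makes sense for an integrand $\Phi$ which takes the value $+\infty$. The case $p=\infty$, in which $\Phi=0$ on $[0,1]$ and $\Phi=+\infty$ elsewhere, is the main example. For every such integrand, the characterisation fails already in its integrated form.

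\begin{theorem}\label{thm:sharp}
Let $\Phi:[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous, with $\Phi(0)=0$ and $a:=\sup\{t:\Phi(t)<\infty\}\in(0,\infty)$. There are a complete and separable space with a finite measure, and a pair $(u,v)\in\partial\F$, such that no vector field $X$ with $-\dv X=v$ satisfies
\begin{equation}\label{eq:fail}
\F(u)+\int\Phi^*(|X|)\le\int uv.
\end{equation}
\end{theorem}

\begin{proof}
Join two points $o_0,o_1$ by edges $e_n$ of length $\ell_n=1+1/n$, $n\ge1$. With the length metric, this is a bounded, complete and separable space. Let $s_n<\infty$ be the right derivative of $\Phi$ at $a/\ell_n$. Put
\[
m_n=\frac{2^{-n}}{1+s_n},\qquad\nu=\delta_{o_0}+\delta_{o_1}+\sum_nm_n\mathcal H^1|_{e_n},\qquad v=2\big(\chi_{\{o_1\}}-\chi_{\{o_0\}}\big).
\]
Let $u$ be affine on each edge, with $u(o_0)=0$ and $u(o_1)=a$. Note that $\sum_nm_ns_n\le1$ and $\int uv=2a$. Since $\Phi(a/\ell_n)\le as_n/\ell_n$, the number $E=\sum_nm_n\ell_n\Phi(a/\ell_n)$ is finite.

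For small $\eps>0$, the function $u_\eps=\max\{\eps,\min\{a-\eps,u\}\}$ is constant near each vertex, and $\lip u_\eps\le a/\ell_n$ on $e_n$. Hence $\F(u)\le E$.

Let $f\in\LL$ have finite energy and put $b=f(o_1)-f(o_0)$. On every edge, oriented from $o_0$ to $o_1$, we have $|f'|\le a$. So $b\le a\ell_n$ for all $n$, that is, $b\le a$. On $e_n$, convexity gives
\[
\Phi(\lip f)\ge\Phi(a/\ell_n)+s_n(f'-a/\ell_n).
\]
Integrating, we obtain
\[
\int\Phi(\lip f)\ge E+(b-a)\sum_nm_ns_n\ge E+2(b-a)=E+\int v(f-u).
\]
This inequality passes to the relaxation. Therefore $\F(u)=E$ and $v\in\partial\F(u)$.

Suppose now that $-\dv X=v$ and that \eqref{eq:fail} holds. Then $2(a-2\eps)=\int du_\eps(X)$. Letting $\eps\to0$ and using Young's inequality, we get
\[
2a\le\sum_n\int_{e_n}\frac a{\ell_n}|X|\le E+\int\Phi^*(|X|)\le2a.
\]
So Young's inequality is an equality a.e.\ on each $e_n$, which forces $|X|\le s_n$ there. But then $2a\le a\sum_nm_ns_n\le a$, a contradiction.
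\end{proof}

\begin{remark}
The requirement $\Psi_1\in L^1+L^\infty$ in (F2) cannot simply be dropped either. Take $\X=[0,\infty)$, $d\nu=e^{-x}dx$ and $F(f)=e^x\lip f$. The constant function $1$ has relaxed energy $1$. The energy of its recovery sequence $\min\{1,(n-x)^+\}$ escapes to infinity, so Theorem \ref{thm:energy} fails. $\blacksquare$
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AGS1} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{AGS2} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.

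\bibitem{AILP1} L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c and E. Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{AILP2} L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c and E. Pasqualetto, \emph{Metric Sobolev spaces II: dual energies and divergence measures}, arXiv:2510.12424.

\bibitem{APS} L. Ambrosio, E. Pasqualetto and N. Shanmugalingam, \emph{On the equivalence of BV notions in metric measure spaces}, arXiv:2606.22899.

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Completely accretive operators}, in: Semigroup Theory and Evolution Equations, Dekker, 1991, 41--75.

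\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, European Mathematical Society, 2011.

\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BCM} V. Buffa, G. E. Comi and M. Miranda Jr., \emph{On BV functions and essentially bounded divergence-measure fields in metric spaces}, Rev. Mat. Iberoam. 38 (2022), 883--946.

\bibitem{DS} F. Delbaen and W. Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann. 300 (1994), 463--520.

\bibitem{DT} F. Demengel and R. Temam, \emph{Convex functions of a measure and applications}, Indiana Univ. Math. J. 33 (1984), 673--709.

\bibitem{DM} S. Di Marino, \emph{Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}, arXiv:1409.5620.

\bibitem{EB} S. Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2012.01892.

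\bibitem{Gig} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{Gor} W. G\'orny, \emph{Weak solutions to gradient flows of functionals with inhomogeneous growth in metric spaces}, arXiv:2307.13456.

\bibitem{GLM} W. G\'orny, M. {\L}asica and A. Matsoukas, \emph{Euler--Lagrange equations for variable-growth total variation}, arXiv:2504.13559.

\bibitem{GM} W. G\'orny and J. M. Maz\'on, \emph{On the $p$-Laplacian evolution equation in metric measure spaces}, arXiv:2103.13373. Theorem numbers refer to the arXiv text.

\bibitem{GM2} W. G\'orny and J. M. Maz\'on, \emph{The Anzellotti--Gauss--Green formula and least gradient functions in metric measure spaces}, arXiv:2105.00432.

\bibitem{GM3} W. G\'orny and J. M. Maz\'on, \emph{The Neumann and Dirichlet problems for the total variation flow in metric measure spaces}, arXiv:2105.11424.

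\bibitem{GM4} W. G\'orny and J. M. Maz\'on, \emph{A duality-based approach to gradient flows of linear growth functionals}, arXiv:2212.08725.

\bibitem{HKLL} H. Hakkarainen, J. Kinnunen, P. Lahti and P. Lehtel\"a, \emph{Relaxation and integral representation for functionals of linear growth on metric measure spaces}, Anal. Geom. Metr. Spaces 4 (2016), 288--313.

\bibitem{KK} L. Koch and J. Kristensen, \emph{On the validity of the Euler--Lagrange system without growth assumptions}, arXiv:2203.00333.

\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{Sav} G. Savar\'e, \emph{Sobolev spaces in extended metric-measure spaces}, arXiv:1911.04321.

\end{thebibliography}

\end{document}
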